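\documentclass[prl,twocolumn]{revtex4}

\usepackage{bm}
\usepackage{amsmath,amssymb}

\begin{document}
\title{The longitudinally diamagnetic photon. Sharp bounds on the
perpendicular component of its magnetic moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The magnetic moment of a photon in magnetized vacuum is studied as the
vector $-\partial\omega/\partial\mathbf{B}$. For the one-loop
dispersion equations, solved without any expansion, its component
perpendicular to $\mathbf{B}$ is shown to be nonzero at every oblique
angle. Two lower bounds are proved for this component, one in terms of
the parallel component and one in terms of the refraction index,
together with an upper bound. They hold for both propagating modes, up
to the pair creation threshold of each mode, and for all fields and
momenta below the Landau scale. None can be improved by a constant
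factor. It follows that the photon is diamagnetic along its direction
of motion: at fixed transverse field, a field component along the
momentum always raises its energy. It follows also that the dispersion
is normal and the group velocity smaller than unity throughout the
region of transparency.
\end{abstract}

\maketitle

\section{Introduction}

It was shown in \cite{VP,PRD} that a photon in a constant magnetic
field acquires, through its self-energy, an anomalous magnetic moment
$\mu_\gamma=-\partial\omega/\partial B$. This quantity was found to be
positive at low frequencies and near the first pair creation threshold,
and numerically in between \cite{PRD,EPJC}. For frequencies well below
threshold its positivity has recently been proved for all fields
\cite{Valluri}. But $\mu_\gamma$ gives only the response to a change in
the modulus of the field. The full response is the vector
\begin{equation}\label{def}
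\bm{\mu}=-\left(\partial\omega/\partial\mathbf{B}\right)_{\mathbf{k}} .
\end{equation}

The direction of this vector has been disputed. P\'erez Rojas and
Rodr\'{\i}guez Querts argued in \cite{Source}, and again in
\cite{Fully,EPJC}, that it is parallel to $\mathbf{B}$, so that the
photon would be purely paramagnetic. Villalba-Ch\'avez \cite{Selym}
found a perpendicular component for the second mode in asymptotically
large fields. The moment which he reads from the low frequency
interaction energy is orthogonal to $\mathbf{k}$. Villalba-Ch\'avez and
Shabad \cite{VS} obtained a perpendicular component for a general local
effective action, that is, in the limit of small four-momentum, and
related it to the torque on the photon. The existence of such a
component is due to these two papers, which are the closest to the
present one.

Here we determine its sign and bound its size for arbitrary field and
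frequency in the region of transparency. This includes the resonant
part of the dispersion curves, where neither the local approximation
nor an expansion around the light cone applies. The result is the
inequality (\ref{main}). As far as we know it is new, as is its
consequence (\ref{dia}) that the moment along $\mathbf{k}$ is always
diamagnetic. The sign of $\mu_\gamma$ is not needed and will not be
discussed.

We use units $\hbar=c=1$ and write $b=B/B_c$, with $B_c=m^2/e$. The
angle between $\mathbf{k}$ and $\mathbf{B}$ is $\theta$, and
$\mathbf{n}_\parallel=\mathbf{B}/B$,
$\mathbf{n}_\perp=\mathbf{k}_\perp/k_\perp$,
$k_\parallel=\mathbf{k}\cdot\mathbf{n}_\parallel$. The photon is
neutral, its self-energy is translation invariant, and all three
components of $\mathbf{k}$ are conserved.

\section{The magnetic moment vector from Shabad's dispersion equations}

The eigenvalues $\kappa_i$ of the polarization operator depend on $B$
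and on the invariants $z_1=k_\parallel^2-\omega^2$ and $z_2=k_\perp^2$
\cite{BS,Shabad}. For $k_\perp\neq0$ the propagating modes are $i=2,3$,
and their dispersion equations are $k^2=\kappa_i$, with $k^2=z_1+z_2$.
We put
\begin{equation}
z=z_2,\qquad W=-z_1,\qquad U=z-W ,
\end{equation}
and denote partial derivatives by subscripts. A solution has the form
$\omega^2=\mathbf{k}^2-U(z,B)$, and gauge invariance gives $U(0,B)=0$
on a photon branch. The refraction index $n=|\mathbf{k}|/\omega$
satisfies $U=\omega^2(n^2-1)$.

Since $z=\mathbf{k}^2-(\mathbf{k}\cdot\mathbf{B})^2/B^2$, we have
$\partial z/\partial\mathbf{B}=-2k_\parallel\mathbf{k}_\perp/B$. Thus
\begin{gather}
\bm{\mu}=\mu_\gamma\,\mathbf{n}_\parallel
 -\bar\mu\cot\theta\;\mathbf{n}_\perp ,\label{vec}\\
\mu_\gamma=\frac{U_B}{2\omega},\qquad
\bar\mu=\frac{zU_z}{\omega B}.\label{comp}
\end{gather}
These formulas hold to all orders in $\alpha$. If the perpendicular
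component vanished identically we would have $U_z=0$, hence $U=0$ and
$\mu_\gamma=0$. A photon cannot have only a parallel moment. The group
velocity is $\mathbf{v}=(\mathbf{k}-U_z\mathbf{k}_\perp)/\omega$, so
that $\mathbf{v}\times\mathbf{k}=\bm{\mu}\times\mathbf{B}$. The
perpendicular component is therefore observable, through the angle
between the ray and the wave vector (compare the torque equation of
\cite{VS}).

We now write the one-loop eigenvalues. For $t>0$ and $0<\eta<1$ let
\begin{gather}
u=\frac{1+\eta}{2},\quad v=\frac{1-\eta}{2},\quad a=uv,\quad
s=\frac{t}{eB},\nonumber\\
S(r)=\frac{\sinh r}{r},\qquad c(r)=r\coth r,\nonumber\\
h=a\,\frac{S(ut)S(vt)}{S(t)},\quad
\sigma=\frac{S(2ut)+S(2vt)}{2}.
\end{gather}
When no argument is shown, $S$ and $c$ are taken at $t$. The
renormalized eigenvalues \cite{BS,Shabad} (see Eqs.~(3)--(5) of
\cite{Selym}) are
\begin{gather}
\kappa_1=-k^2P_1,\qquad \kappa_2=-z_1P_2-z_2P_1,\nonumber\\
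\kappa_3=-z_1P_1-z_2P_3,\label{kappa}\\
P_j=\int d\Omega\,\bigl(N_je^{-\phi}-e^{-m^2s}\bigr),\label{P}
\end{gather}
where
\begin{gather}
d\Omega=\frac{\alpha}{2\pi}\,4a\,d\eta\,\frac{dt}{t},\qquad
\phi=s\,(m^2-Wa+zh),\nonumber\\
N_1=\frac{\sigma}{S^2},\quad N_2=c=\frac{S(2t)}{S^2},\quad
N_3=\frac{h}{aS^2}.\label{N}
\end{gather}
The region of transparency of mode $i$ is $W<W_i$, with
\begin{equation}
W_2=4m^2,\qquad W_3=\bigl(m+\sqrt{m^2+2eB}\bigr)^2 .
\end{equation}

Our result is the following. \emph{Let $0<\alpha\le1/137$, $B>0$,
$k_\perp>0$ and}
\begin{equation}\label{landau}
1+3b+k_\perp^2/4m^2\le10^{280}.
\end{equation}
\emph{For $i=2,3$ the equation $k^2=\kappa_i$, with $\kappa_i$ given by
(\ref{kappa}), has exactly one solution in $0\le W<W_i$. This solution
is smooth, has $n>1$, and satisfies}
\begin{equation}\label{main}
\max\left\{\mu_\gamma,\ \frac{\omega(n^2-1)}{B}\right\}
<\bar\mu<\frac{k_\perp^2}{\omega B}.
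\end{equation}
\emph{None of the three bounds can be improved by a constant factor.}

Condition (\ref{landau}) only keeps us below the Landau scale, near
which the one-loop approximation is known to develop ghosts \cite{SU}.
By (\ref{comp}), the inequalities (\ref{main}) are equivalent to
\begin{equation}\label{main2}
\max\left\{\tfrac12BU_B,\ U\right\}<zU_z<z .
\end{equation}

Before proving them let us draw their consequences. At any oblique
angle the perpendicular component is nonzero and directed opposite to
$k_\parallel\mathbf{k}_\perp$. Next, decompose $\mathbf{B}$ into a part
$B_L=B\cos\theta$ along $\mathbf{k}$ and a part $\mathbf{B}_T$
orthogonal to it. From (\ref{vec}) we get
$\bm{\mu}\cdot\mathbf{k}=k_\parallel(\mu_\gamma-\bar\mu)$, so that for
$B_L\neq0$
\begin{equation}\label{dia}
\left(\frac{\partial\omega}{\partial|B_L|}\right)_{\mathbf{k},\mathbf{B}_T}
=(\bar\mu-\mu_\gamma)\,|\cos\theta|>0 .
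\end{equation}
Adding a field along the path of the photon increases $B$ and yet
raises the photon energy. Finally, $U<zU_z<z$ means $0<W_z<W/z$. Hence
$z/W$, the squared refraction index for perpendicular propagation,
grows with the frequency. Also
$\mathbf{v}^2=(k_\parallel^2+zW_z^2)/\omega^2<1$. This last property,
taken as a postulate in \cite{SU}, is thereby proved on the whole
one-loop curves.

\section{Bounds for the photon magnetic moment}

Both modes can be treated together. Let $(N_+,N_-)$ be $(N_2,N_1)$ for
the second mode and $(N_1,N_3)$ for the third, and similarly for
$P_\pm$. Put $w=1$ for the second mode and $w=e^{2vt}$ for the third.
With $T=t\,\partial/\partial t$, define
\begin{gather}
q=N_+-N_-,\qquad g=a-h,\qquad \xi=zsh,\nonumber\\
G=(2-T)q,\qquad \gamma=(2-T)g,\nonumber\\
y=\frac{t^2}{3+t},\qquad x=ay,\qquad f=\frac{t^2}{4+t^2},
\end{gather}
and write $\langle F\rangle=\int d\Omega\,e^{-\phi}F$.

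For $W<W_2$ we have $Wa<m^2$. For $W<W_3$ we have $Wa<m^2+2eBv$,
because $(m^2+2eBv)/a=m^2/v+(m^2+2eB)/u\ge W_3$. Thus in the region of
transparency
\begin{equation}\label{weight}
e^{-\phi}\le w\,e^{-\xi},\qquad \xi e^{-\phi}\le\tfrac38\,w .
\end{equation}
For $W<W_i$ the integrands of $P_\pm$ decay exponentially in $t$,
uniformly in $\eta$, and may be differentiated under the integral sign.
We shall use $\alpha/2\pi<1/860$ and $\int_0^14a\,d\eta=2/3$.

The following inequalities are proved in the Appendix. For both modes,
\begin{gather}
e^{-3t}\le N_3<N_1<N_2,\qquad gN_-\le hq,\label{K1}\\
g/h\ge x,\qquad th\le\tfrac12,\qquad 0\le\gamma\le2g,\label{K2}\\
wq\le8y,\qquad \langle\xi N_-\rangle<\tfrac1{50}.\label{K3}
\end{gather}
For the second mode,
\begin{equation}\label{K4}
G\ge0,\qquad TN_2\ge q ,
\end{equation}
and for the third mode,
\begin{equation}\label{K5}
G\ge fq,\quad -TN_3\le t^2N_3\le6q,\quad
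\langle t^2N_3\rangle<\tfrac1{50}.
\end{equation}

\subsection{The dispersion curves}

By (\ref{kappa}) the dispersion equation is $D=0$, where
\begin{equation}\label{D}
D=z(1+P_-)-W(1+P_+)=UZ-WM ,
\end{equation}
with $Z=1+P_-$ and $M=\langle q\rangle>0$. For $W\ge0$ we have
$N_-e^{-\phi}\ge e^{-s(m^2+z/4+3eB)}$ by (\ref{K1}). Frullani's
integral and (\ref{landau}) then give
\begin{equation}\label{Z}
Z\ge1-\frac{\alpha}{3\pi}\ln\Bigl(1+3b+\frac{z}{4m^2}\Bigr)\ge\frac12 .
\end{equation}
So $D>0$ at $W=0$. If $z<W_i$, then $D<0$ at $W=z$. If $z\ge W_i$, then
$D\to-\infty$ as $W\to W_i$, owing to the threshold singularity
\cite{Shabad} (see the Appendix). A solution therefore exists. By
(\ref{D}) every solution has $U>0$, that is $n>1$, and satisfies
\begin{equation}\label{M}
M=\lambda Z\ge\lambda/2,\qquad \lambda\equiv U/W .
\end{equation}

Let $R=WN_+-zN_-=W(q-\lambda N_-)$. Differentiating (\ref{D}),
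\begin{equation}
D_z=Z+\langle shR\rangle,\quad
D_W=-1-P_+-\langle saR\rangle .
\end{equation}
Since $R\ge-zN_-$, (\ref{K3}) and (\ref{Z}) give $D_z>0$. At a
solution, using $Wa-zh=W(g-\lambda h)$, we find
\begin{equation}\label{Y}
zD_z+WD_W=-\frac{W^2}{eB}\,Y,
\end{equation}
where $Y=\langle t(g-\lambda h)(q-\lambda N_-)\rangle$. We prove in the
next subsection that $Y>0$. Then $D_W<0$ at every solution, which is
therefore unique and smooth, and $W_z=-D_z/D_W$ obeys $0<W_z<W/z$. This
is the part $U<zU_z<z$ of (\ref{main2}).

The integrand of $Y$ has no definite sign, and $\lambda$ can be
arbitrarily large near threshold. We use the dispersion equation itself
to control it. Consider the positive measure
$d\nu=q\,e^{-\phi}d\Omega$. By (\ref{M}) its total mass $M$ is at least
$\lambda/2$, while its density is small. Indeed, (\ref{weight}),
(\ref{K3}) and $dt/t\le dy/y$ give
\begin{equation}\label{dens}
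d\nu\le wq\,d\Omega\le\tfrac{8}{215}\,a\,dy\,d\eta
=\tfrac{8}{215}\,dx\,d\eta .
\end{equation}
The mass cannot then be concentrated at small $t$. This is made
quantitative by the layer-cake inequality, valid for any $F\ge0$ and
$\epsilon_1>0$,
\begin{equation}\label{cake}
\int F\,d\nu\ge\int_0^{\epsilon_1}
\bigl[M-\nu\{F<\epsilon\}\bigr]d\epsilon .
\end{equation}

\subsection{The bound by the refraction index}

Since $gN_-\le hq$,
\begin{equation}\label{Y2}
Y\ge\int(tg-2\lambda\,th)\,d\nu .
\end{equation}

Suppose first that $\lambda\ge1/10$. By (\ref{K2}), $2th\le1$ and
$tg=at-th\ge x-\frac12$. By (\ref{dens}),
$\nu\{x<\epsilon\}\le\epsilon/26$. Taking $\epsilon_1=26M$ in
(\ref{cake}) we get $\int x\,d\nu\ge13M^2\ge\frac{13}{2}\lambda M$.
Hence
\begin{equation}
Y\ge\left(\tfrac{11}{2}\lambda-\tfrac12\right)M>0 .
\end{equation}

Suppose now that $\lambda<1/10$. Put $\tau=at$ and $A=g/h\ge x$, so
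that $th=\tau/(1+A)$ and $tg=\tau A/(1+A)$. Note that $\tau\ge x$ and
$\tau\ge\sqrt{3ax}$. If $tg<\epsilon\le\frac12$, the first of these
gives $x<1$, and then the second gives $\sqrt{3a}\,x^{3/2}<2\epsilon$.
As $a\ge(1-\eta)/4$, it follows from (\ref{dens}) that
\begin{equation}
\nu\{tg<\epsilon\}\le\frac{8}{215}\cdot\frac32
\Bigl(\frac{16}{3}\Bigr)^{1/3}\epsilon^{2/3}
<\frac{\epsilon^{2/3}}{10}.
\end{equation}
Taking $\epsilon_1=(5\lambda)^{3/2}<\frac12$ in (\ref{cake}), and using
$\lambda\le2M$,
\begin{equation}\label{tg}
\int tg\,d\nu\ge\epsilon_1\left(M-\tfrac{3}{10}\lambda\right)
\ge\tfrac25\epsilon_1M>4\lambda^{3/2}M .
\end{equation}
On the other hand $A\ge x\ge\tau^2/(\frac34+\tau)$, whence
$\tau\le A+\sqrt{3A/4}$. The quantity $2\lambda\,th-\frac12tg$ is
positive only for $A<4\lambda$, and there
\begin{align}
2\lambda\,th-\tfrac12tg&\le
\bigl(A+\sqrt{3A/4}\bigr)\bigl(2\lambda-\tfrac12A\bigr)\nonumber\\
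&\le2\lambda^2+\tfrac43\lambda^{3/2}<2\lambda^{3/2}.\label{pt}
\end{align}
From (\ref{Y2}), (\ref{tg}) and (\ref{pt}),
$Y\ge\frac12\int tg\,d\nu-2\lambda^{3/2}M>0$.

\subsection{The bound by the parallel component}

It remains to prove $BU_B<2zU_z$. Consider the operator
\begin{equation}
\delta=B\partial_B-2z(\partial_z+\partial_W),
\end{equation}
which changes $B$ while keeping $U$ and
$zB^2=\mathbf{k}^2\mathbf{B}_T^2$ fixed. Differentiating the identity
$D(z-U(z,B),z,B)=0$, where $W$ is the first argument, gives
\begin{equation}
BU_B-2zU_z=\delta D/D_W .
\end{equation}
Since $D_W<0$, we must show that $\delta D>0$.

Take $s$ as the integration variable in (\ref{P}). Then $B\partial_B$
acts on the kernels as $T$, and the counterterm is unaffected. From
$\phi=s(m^2+Ua-zg)$ we get $\delta\phi=zs\gamma$. Applying $\delta$ to
$D=UZ-WM$, with $\delta W=-2z$, we obtain
\begin{equation}\label{X}
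\delta D=W\langle G\rangle+U\langle2q+TN_-\rangle
+z\langle s\gamma R\rangle .
\end{equation}

The last term cannot be very negative. By (\ref{K1}) and (\ref{K2}) we
have $q/N_-\ge x$ and $zs\gamma N_-\le2\xi q$. Therefore
$zs\gamma R\ge-2U\xi q\,(1-x/\lambda)_+$, where $(\cdot)_+$ is the
positive part. Using (\ref{weight}), (\ref{dens}) and (\ref{M}),
\begin{equation}\label{last}
z\langle s\gamma R\rangle\ge
-2U\cdot\frac38\cdot\frac{8}{215}\cdot\frac{\lambda}{2}
>-\frac{UM}{30}.
\end{equation}

For the second mode $2q+TN_1=G+TN_2\ge q$, by (\ref{K4}). Hence
$\delta D>\frac{29}{30}UM>0$.

For the third mode, (\ref{X}), (\ref{last}) and (\ref{K5}) give
\begin{equation}\label{X3}
\frac{\delta D}{U}>\frac1\lambda\int f\,d\nu+\frac{59}{30}M
-\langle t^2N_3\rangle .
\end{equation}
If $\lambda\ge1/10$, then $M\ge1/20$, and the right side is positive
because $\langle t^2N_3\rangle<1/50$. Let $\lambda<1/10$. For
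$\epsilon\le\frac12$ the condition $f<\epsilon$ implies
$y<8\epsilon/3$, so $\nu\{f<\epsilon\}\le\epsilon/60$ by (\ref{dens}).
Taking $\epsilon_1=5\lambda$ in (\ref{cake}),
\begin{equation}
\int f\,d\nu\ge5\lambda M-\tfrac{5}{24}\lambda^2
\ge\tfrac{55}{12}\lambda M .
\end{equation}
Since $\langle t^2N_3\rangle\le6M$, the right side of (\ref{X3}) is at
least $(\frac{55}{12}+\frac{59}{30}-6)M>0$. This completes the proof of
(\ref{main}).

\subsection{Low frequencies, weak fields and the threshold region}

We now show that each bound is approached. At any fixed $B$, $U$ is
smooth at $z=0$, where it vanishes with slope $M/(Z+M)>0$. Hence
$zU_z/U\to1$ as $z\to0$. The bound by the refraction index thus becomes
an equality at low frequency, whatever the field.

For weak fields we expand the kernels,
\begin{equation}
\int_0^14a\,q\,d\eta=
\begin{cases}
\frac{14}{45}t^2-\frac{26}{945}t^4+\dots,&i=2,\\[2pt]
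\frac{8}{45}t^2-\frac{16}{315}t^4+\dots,&i=3.
\end{cases}
\end{equation}
For $W<4m^2$ the function $D$ is smooth and even in $b$ at $b=0$. At
fixed $z<4m^2$ we recover the known law \cite{Adler}
$U=(\alpha/\pi)C_izb^2+O(b^4)$, with $C_2=7/45$ and $C_3=4/45$, and it
may be differentiated. Thus $\mu_\gamma/\bar\mu\to1$ as $b\to0$, and
the bound by the parallel component is sharp. In this limit $\bm{\mu}$
is orthogonal to $\mathbf{k}$.

Terms of $U$ which depend only on $zb^2$ drop out of $BU_B-2zU_z$. To
lowest order in $\alpha$ and $b$ the longitudinal moment is then
\begin{equation}
\frac{\bm{\mu}\cdot\mathbf{k}}{|\mathbf{k}|}
=-\frac{\alpha C_i'|\mathbf{k}|}{\pi B_c}\,b^3\sin^2\theta\cos\theta ,
\end{equation}
with $C_2'=26/315$ and $C_3'=16/105$. As a check, the ratios
$2C_i'/C_i=52/49$ and $24/7$ are those in the weak field expansions of
$\mu_\gamma$ given in \cite{Source}.

For the upper bound let again $b\to0$. Then $W\to z$ for $z<4m^2$.
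Since $W$ increases with $z$ and $W<W_i\to4m^2$, we have $W\to4m^2$ for
all $z\ge4m^2$. By the mean value theorem, $W_z=1-U_z$ becomes
arbitrarily small at some point of any fixed interval beyond $4m^2$. So
the upper bound is sharp too.

For large $k_\perp$ the bounds fix the perpendicular component almost
completely. Writing $|\mu_\perp|=\bar\mu|\cot\theta|$ and using
$U>z-W_i$, we have for $k_\parallel\neq0$
\begin{equation}\label{capture}
1-\frac{W_i}{k_\perp^2}<
\frac{\omega B\,|\mu_\perp|}{k_\perp|k_\parallel|}<1 .
\end{equation}
The limiting value is the magnetic moment of an electric dipole
$k_\perp/B$ moving along the field with velocity $k_\parallel/\omega$.
This agrees with the picture of the captured photon as a pair of
charges separated by $k_\perp/eB$ \cite{Capture}. For instance, for the
second mode at $b=0.1$ and $k_\perp=4m$, $|\mu_\perp|$ lies between
$60$ and $80$ times $\mu_B|k_\parallel|/\omega$, where $\mu_B=e/2m$.
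The peak of the parallel component estimated in \cite{Source} for
$b\sim1$ is about $0.015\mu_B$.

These statements concern the one-loop equations (\ref{kappa}). Higher
loops, and in particular the positronium poles just below threshold
\cite{Capture}, are not included.

\section{The absorptive region}

For $W>W_i$ the eigenvalues are complex and the photon decays into
pairs. The positivity arguments above no longer apply, and we make no
claim about the moment there.

It was suggested in \cite{Source} that this absorption makes the
magnetized vacuum itself decay for $B\gtrsim B_c$, through the
correction $\sum_i\int d^4k\,\ln(1-\kappa_i/k^2)$ to its energy. That
integral is defined by rotation to imaginary frequencies, where
$z_1\ge0$ and the $P_j$ are real. The argument leading to (\ref{Z})
gives there
\begin{equation}
1-\frac{\kappa_i}{k^2}\ge
1-\frac{\alpha}{3\pi}\ln\Bigl(1+3b+\frac{k^2}{4m^2}\Bigr)
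\end{equation}
for $i=1,2,3$. The logarithm is therefore real for all fields and
cutoffs below the Landau scale, and no decay arises in this way. This
remark is not new in substance. It agrees with the reality of the
two-loop Lagrangian in a magnetic field \cite{Ritus} and with the
stability analysis of \cite{SU}.

\section{Appendix}

We prove here (\ref{K1})--(\ref{K5}) and the divergence at threshold.
Recall that $0<v<\frac12<u<1$, that $1\le S(r)\le e^r$ with $S$
increasing, and that $T\ln S=c-1$. We need
\begin{equation}\label{c}
\frac{r^2}{3+r}\le c(r)-1\le\min\left\{\frac{r^2}{3},\,r\right\}.
\end{equation}
This follows from $c(r)-1=rI_{3/2}/I_{1/2}$, the recurrence
$I_{1/2}=I_{5/2}+3I_{3/2}/r$ and the ordering
$0<I_{5/2}<I_{3/2}<I_{1/2}$ of the modified Bessel functions.

\emph{Proof of (\ref{K2}).} We have $1/th=\coth ut+\coth vt\ge2$, and
so
\begin{equation}
A=g/h=v\,[c(ut)-1]+u\,[c(vt)-1].
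\end{equation}
By (\ref{c}), $A\ge at^2(u+v)/(3+t)=x$. The expansion
$c(r)-1=\sum_{j\ge1}2r^2/(r^2+\pi^2j^2)$ shows that $A$ increases with
$t$ while $A/t^2$ decreases. The same is then true of $g=aA/(1+A)$.
This means $0\le Tg\le2g$, that is, $0\le\gamma\le2g$.

\emph{Proof of (\ref{K1}).} Clearly $S(2t)>\sigma>1>h/a\ge1/S$. This
gives the ordering of the $N_j$, and $N_3\ge S^{-3}\ge e^{-3t}$. The
inequality $gN_-\le hq$ is equivalent to $N_+/N_-\ge a/h$. For the
third mode $N_+/N_-=\sigma a/h$. For the second mode
$N_+/N_-=S\cosh t/\sigma$, and
\begin{align}
\sigma&=\tfrac12\left[S(ut)\cosh ut+S(vt)\cosh vt\right]\nonumber\\
&\le S(ut)S(vt)\cosh t .
\end{align}

\emph{Proof of (\ref{K4}).} First, $TN_2=N_2-S^{-2}\ge N_2-N_1=q$.
Next,
\begin{equation}
\frac{q}{t^2}=\frac{S(2t)-\sigma}{\sinh^2t}
=\frac{\sum_{j\ge1}\rho_j\,(2t)^{2j}/(2j)!}
{\sum_{j\ge1}(2t)^{2j}/(2j)!},
\end{equation}
where $\rho_j=H(2j)/(2j+1)$ and $H(p)=2-u^p-v^p$. Since $H$ is concave,
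$H-(p+1)H'$ increases with $p$. At $p=2$ it is at least $1-4a\ge0$,
because $H(2)=1+2a$ and $H'(2)=-u^2\ln u-v^2\ln v\le2a$. Hence $\rho_j$
is nonincreasing. A quotient of power series
$\sum\rho_jd_jt^{2j}/\sum d_jt^{2j}$ with $d_j>0$ and $\rho_j$
nonincreasing is nonincreasing in $t>0$ \cite{BK}. Thus $G\ge0$, and
also $q\le\rho_1t^2\le t^2/2$.

\emph{Proof of (\ref{K5}).} Write $q=q'+q''$, with $q'=g/aS^2$ and
$q''=(\sigma-1)/S^2$. Since $Tg\le2g$,
\begin{equation}
(2-T)q'\ge2(c-1)q'\ge2yq'\ge fq' .
\end{equation}
For the other part, $(2-T)q''=[2c-T\ln(\sigma-1)]\,q''$. The function
$S(r)-1$ is a power series with positive coefficients, so
$r\,d\ln[S(r)-1]/dr$ increases with $r$. Putting $r=2t$ we get
\begin{equation}
2c-T\ln(\sigma-1)\ge r\coth\frac r2-\frac{\cosh r-S(r)}{S(r)-1}
=\frac{\mathcal{N}}{\mathcal{D}},
\end{equation}
where $\mathcal{D}=[S(r)-1](\cosh r-1)$ and
\begin{align}
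\mathcal{N}&=S(2r)-S(r)+\cosh r-1-r\sinh r\nonumber\\
&=\sum_{j\ge1}\frac{(4^j-4j^2)\,r^{2j}}{(2j+1)!},\nonumber\\
\mathcal{D}-\mathcal{N}&=\sum_{j\ge1}\frac{2(j-1)\,r^{2j}}{(2j)!}.
\end{align}
Now $f=r^2/(16+r^2)$, so $\mathcal{N}/\mathcal{D}\ge f$ is equivalent
to $16\mathcal{N}\ge r^2(\mathcal{D}-\mathcal{N})$. This holds term by
term, provided that for $j\ge2$
\begin{equation}
4(4^j-4j^2)\ge j(j-2)(4j^2-1).
\end{equation}
For $j=2,3$ this reads $0\ge0$ and $112\ge105$. For $j\ge4$ the left
side is at least $3\cdot4^j$ and the right side at most $4j^3(j-2)$.
These bounds are $768$ and $512$ at $j=4$, and the second grows by a
factor less than $4$ at each step. Therefore $G\ge fq$. In particular
$q/t^2$ decreases from its initial value $(1-a)/3$, so $q\le t^2/3$.

From $N_3=S(ut)S(vt)/S^3$ we get $-TN_3\le3(c-1)N_3\le t^2N_3$. Also
$q/N_3\ge\sigma-1\ge t^2/6$. Finally, $wN_3\le e^t/S^2$ and
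\begin{equation}\label{25}
\int_0^\infty\frac{t^3e^t\,dt}{\sinh^2t}
=\sum_{j\ge1}\frac{24j}{(2j-1)^4}<25 ,
\end{equation}
so that
$\langle t^2N_3\rangle<\frac23\cdot\frac{25}{860}<\frac1{50}$.

\emph{Proof of (\ref{K3}).} Since $4v\le2\le4u$, both
\begin{align}
e^{2vt}S(2vt)&=\frac{e^{4vt}-1}{4vt},\nonumber\\
e^{2vt}S(2ut)&=e^{2t}\,\frac{1-e^{-4ut}}{4ut}
\end{align}
are at most $(e^{2t}-1)/2t=e^tS$. Hence
$e^{2vt}N_1\le e^t/S=c+t\le1+2t$. As $N_2\le1+t$, we have for both
modes
\begin{equation}\label{wN}
wN_\pm\le1+2t .
\end{equation}
For $t\ge\frac32$ this gives $wq\le1+2t\le8y$. For $t\le\frac32$ the
bounds on $q/t^2$ found above give
$wq\le\frac13e^{3/2}t^2<\frac{16}{9}t^2\le8y$.

To estimate $\langle\xi N_-\rangle$ we split the integral at $t=1$. For
$t\le1$,
\begin{equation}
T\ln\xi=c(ut)+c(vt)-c(t)\ge\tfrac23 ,
\end{equation}
so $\int_0^1\xi e^{-\xi}dt/t\le\frac32$. By (\ref{weight}) and
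(\ref{wN}) this range contributes at most $3/860$. For $t\ge1$ we use
$\xi e^{-\phi}\le\frac38w$ together with
\begin{equation}\label{tail}
\int_1^\infty\frac{dt}{t}\int_0^14a\,wN_-\,d\eta<\frac{50}{3}.
\end{equation}
For the third mode (\ref{tail}) follows from (\ref{25}). For the second
it follows from $\int_0^14aN_1\,d\eta=\coth t/t-1/\sinh^2t$. Altogether
$\langle\xi N_-\rangle<(3+\frac{25}{4})/860<\frac1{50}$.

\emph{The threshold.} By (\ref{tail}), $Z$ stays bounded as $W\to W_i$.
Write $e^{-\phi}=w\,e^{-\xi-sL}$, where $L=m^2-Wa$ for the second mode
and $L=m^2+2eBv-Wa$ for the third. At $W=W_i$, $L$ is a quadratic
polynomial in $v$ with a double zero at $v_*=m/\sqrt{W_i}$, which lies
in $(0,\frac12]$. For $v$ near $v_*$ and large $t$, $wq/t$ is bounded
below by a positive constant, and $\xi\le z/2eB$. The integral over $t$
is then bounded below by a multiple of $1/L$ near $v_*$. Thus
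$M\to\infty$ and $D\to-\infty$.

Let us finally explain why the perpendicular component was not found in
\cite{Source}. There the axes are chosen with $\mathbf{k}_\perp$ along
$\hat{\mathbf{x}}$, and the field is varied only in the plane
orthogonal to $\hat{\mathbf{x}}$. This shows correctly that $\bm{\mu}$
has no component along $\mathbf{B}\times\mathbf{k}$. The component in
(\ref{vec}) comes from tilting the field toward $\mathbf{k}_\perp$, for
which
$\partial(\mathbf{B}\times\mathbf{k})^2/\partial B_x
=-2Bk_\perp k_\parallel$. In \cite{EPJC} the variable $z_2$ is held
fixed in the differentiation, which amounts to rotating $\mathbf{k}$
together with the field.

\end{document}
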